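\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Two-dimensional Artin Groups]
{Two-dimensional Artin Groups without Commuting Squares are Biautomatic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a two-dimensional Artin group is biautomatic provided that
its defining graph has no square with all four edges labeled $2$.  It
follows that every Artin group with three generators is biautomatic, as
is every two-dimensional Artin group of hyperbolic type.  The normal
forms are built from a hyperbolic graph which records commutation.
Graphs which do contain such a square are not treated.
\end{abstract}

\maketitle

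\section{Introduction}

This article builds biautomatic structures for a class of Artin groups
which includes all $3$-generator Artin groups of infinite type.  Brady
and McCammond \cite{BM} treated those of large type by means of a
non-positively curved $2$-complex.  Some of the remaining groups admit
no such complex \cite{BC}, and we use a hyperbolic graph instead.

Write $(s,t)_m$ for the alternating word of length $m$ which starts with
$s$.  A finite simple graph $\Gamma$ with vertex set $S$ and edge labels
$m_{st}\geq 2$ defines the Artin group
\begin{equation}
G_\Gamma=\langle\, S \mid (s,t)_{m_{st}}=(t,s)_{m_{st}}
\text{ for each edge } st\,\rangle .
\end{equation}
It is \emph{two-dimensional} if the labels of every triangle satisfy
$\frac1m+\frac1n+\frac1p\leq1$.  A \emph{commuting square} is a
$4$-cycle all of whose labels are $2$.  We prove that every
two-dimensional Artin group without commuting squares is biautomatic
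(Theorem~\ref{main}).  The closest earlier result, due to Huang and
Osajda \cite{HO}, requires that no triangle have a label $2$ and that no
square have three.  We first single out certain elements, called twists,
and show that their commutation graph satisfies a linear isoperimetric
inequality.  Paths in this graph are then converted into normal forms.
The last section isolates the general criterion and compares it with
earlier work.

\section{The Deligne Complex}

Until Section~\ref{sec:main}, $\Gamma$ is connected, has at least one
edge and has no commuting square, and $G=G_\Gamma$ is two-dimensional.
We write $|g|$ for word length, $C(g)$ for the centralizer, and $G_{st}$
for the subgroup generated by the ends of an edge.  A quantity is
\emph{bounded} if it has a bound depending only on $\Gamma$ and on
constants already fixed.

The Deligne complex $D$ has vertices $g$, $g\langle s\rangle$ and
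$gG_{st}$, of types $0$, $1$ and $2$.  Each chain
$g\in g\langle s\rangle\subset gG_{st}$ spans a Euclidean triangle with
angles $\frac\pi2-\frac\pi{2m}$, $\frac\pi2$, $\frac\pi{2m}$, where
$m=m_{st}$.  The star of the vertex $g$ is the \emph{chamber} $g$, and
the edges joining types $1$ and $2$ are \emph{mirror edges}.  A
conjugate of a generator is a \emph{reflection}.  We need the following
facts.

\begin{itemize}
\item[(D1)] $D$ is CAT(0) and $G$ is torsion-free \cite{CD}.  As $D$ has
finitely many shapes, each element of $G$ is elliptic or hyperbolic
\cite{BH}.

\item[(D2)] A nonempty cyclically reduced relation in $G_{st}$ has at
least $2m$ syllables \cite[Lemma 6]{AS}.  If $m\geq3$ and there are
exactly $2m$, then up to inversion, cyclic permutation and exchange of
letters it reads $s^k(t,s)_{m-1}=(t,s)_{m-1}\bar s^{\,k}$, where $\bar
s=s$ for even $m$ and $\bar s=t$ for odd $m$ \cite[Lemma 39]{Cr}.

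\item[(D3)] If $m\geq3$, the center of $G_{st}$ is generated by a
positive word $z_{st}$ of length at least $4$, and the central quotient
is virtually free.  For $k\neq0$ the centralizer of $s^k$ in $G_{st}$ is
$\langle s,z_{st}\rangle\cong\mathbb Z^2$ \cite[Lemma 7]{Cr}.

\item[(D4)] The nontrivial powers of a reflection $r$ all have the same
fixed set.  It is a tree of mirror edges, called a \emph{standard tree},
and its stabilizer is $\langle r\rangle\times F$ with $F$ free of finite
rank.  Each mirror edge and each vertex of type $1$ lies in exactly one
standard tree \cite[Section 4]{MP}.
\end{itemize}

A triangle of $\Gamma$ with labels $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$
determines a Coxeter tiling of the plane, in which the sides of the
tiles are labeled by generators.  The lines of the tiling are
\emph{walls}.  A vertex is \emph{special} if walls of all directions
pass through it.

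\begin{defn}[Weights]
A \emph{weighting} of a convex open set in such a plane assigns a
nonzero integer to each transversely oriented wall meeting the set.
Reversing the orientation changes the sign.  At each vertex lying on
three or more walls, one wall is required to be \emph{principal}: all
the others have weight $+1$ when oriented towards the same end of it.  A
wall is \emph{thin} if its weight is $\pm1$ and \emph{thick} otherwise.
It is a \emph{defect} if it is thick, or if an adjacent parallel wall
has weight of the opposite sign.
\end{defn}

A weighting determines a map to $D$, unique up to the action of $G$:
crossing a side with label $s$ and weight $k$ leads from the chamber $g$
to the chamber $gs^k$.  This map is locally isometric, and hence
isometric.  Conversely, consider a flat surface mapped simplicially and
locally injectively to $D$.  The link of a vertex of type $0$ is a cycle
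of $\Gamma$ with $\sum(1-1/m)=2$.  Since commuting squares are excluded,
it is one of the three triangles above.  Adjacent tiles use the same
triangle, and by (D2) convex parts of the surface carry weightings.

A thick wall is principal wherever a principal wall is required, and a
wall with this property lies in a standard tree.  We also note:
\begin{itemize}
\item[$(*)$] On a circuit around a special vertex, the signs of the $2m$
crossings form a block of $m$ pluses and a block of $m$ minuses.  A thick
wall can only occur at an end of a block.
\end{itemize}

\begin{lem}\label{defect}
There is a constant $R$ with the following property.  Let $H$ be an
interval in a defect, possibly infinite, whose $R$-neighborhood is
weighted.  Then $H$ is a union of boundedly many intervals, each of which
either has bounded length or is crossed only by walls of weight $+1$ in
one common direction.  In particular, boundedly many defects cross $H$.
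\end{lem}

\begin{proof}
Regard $H$ as horizontal and orient the walls crossing it from left to
right.  Let $H'$ be an adjacent horizontal wall, of opposite sign if $H$
is thin.  At a special vertex, list the non-horizontal walls by their
angle with the horizontal.  By $(*)$ their signs are monotone, in a sense
determined by the sign of the horizontal wall.  If that wall is thick,
the signs are equal.

Call the first and last walls in this list \emph{shallow}.  Shallow
walls meet horizontal walls only at special vertices, and between $H$
and $H'$ they form at most three zigzags.  A zigzag passes from negative
to positive slope on one of $H$, $H'$ and from positive to negative
slope on the other.  The signs along it are therefore monotone, and
change at most once.

Delete bounded neighborhoods of these changes.  At each remaining
special vertex of $H\cup H'$ the two shallow walls have the same sign,
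so all the non-horizontal walls do.  In each of the three tilings, two
consecutive special vertices of $H$ are joined by walls to a common
special vertex of $H'$.  Hence this sign is constant on each remaining
interval.

The shallow walls here are thin.  This is clear if $H$ is thick.
Otherwise $(*)$ permits only one of the two slopes to be thick on $H$,
and only the other on $H'$.  Any other wall crossing $H$ passes through a
nearby special vertex, where it lies between two shallow walls of the
same sign.  By $(*)$ it is thin and shares their sign.
\end{proof}

We take $R$ so large that every disc of radius $R$ contains a special
vertex.

\section{The Twists}

Let $\xi$ be an oriented direction parallel to a wall.  A weighting is
\emph{coherent} in the direction $\xi$ if every wall not parallel to
$\xi$ has weight $+1$ in that direction.  The walls parallel to $\xi$ may
be given arbitrary weights, so a coherent convex set extends to a
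coherent plane.  A weighted convex set which contains a special vertex
and has no defects is coherent, in the direction of a principal wall at
that vertex.

The shortest translation of the Coxeter group in the direction $\xi$
preserves the weights of a coherent plane.  It is therefore induced by an
element $\omega\in G$, which we call a \emph{shift}.  For every chamber
$g$ of the plane, $g^{-1}\omega g$ is a positive word of bounded length.

\begin{defn}[The graph $X$]
A \emph{twist} is a reflection, a shift, or a conjugate of some $z_{st}$
with $m_{st}\geq3$ (a \emph{central} twist).  The graph $X$ has the
twists as vertices, and two distinct twists are adjacent if they
commute.  We write $D_v$ for the set where the displacement of $v$ on $D$
is least.
\end{defn}

A twist $v$ is \emph{near} a chamber $g$ if $|g^{-1}vg|$ is bounded.  A
reflection is near each chamber containing an edge of its tree, a central
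twist is near each chamber containing its vertex, and a shift is near
each chamber of a plane which defines it.

\begin{exmp}
For a triangle $a,b,c$ with labels $(3,3,3)$, the element $abcabc$ is a
shift.  Its centralizer is the exotic dihedral subgroup found by Vaskou
\cite{Va}.
\end{exmp}

\begin{lem}\label{twists}
Let $v$ be a twist.  Then $C(v^k)=C(v)$ for $k\neq0$, and
$C(v)/\langle v\rangle$ is finitely generated and virtually free.
Distinct twists have no nontrivial power in common.  If $v$ is a shift,
then $D_v$ is the union of all lines parallel to an axis of $v$, any two
of its points lie in a plane of $D_v$, and each such plane is coherent
and defines $v$.
\end{lem}

\begin{proof}
By (D3), the nontrivial powers of a central twist fix only one vertex.
For reflections and central twists the claims about $C(v)$ now follow
from (D3) and (D4).

Let $v$ be a shift.  In a plane defining it, let $\Sigma$ be the strip
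between two adjacent walls parallel to $\xi$.  These walls are fixed by
reflections $r$ and $r'$, which commute with $v$.  The union of the lines
parallel to them is a product $\R\times T$, and $T$ is an $\R$-tree since
$D$ has dimension two.  A line in the interior of $\Sigma$ is not a wall,
so it contains a point at which $D$ is a surface, and $T$ does not branch
there.  Also $\langle r\rangle$ acts simply transitively on the triangles
containing a given edge of its wall, and likewise for $r'$.  It follows
that $\R\times T=\langle r,r'\rangle\Sigma$, and that $\langle
r,r'\rangle$ is free.

Thus $v$ translates all of $\R\times T$, and the statements about $D_v$
follow.  An element of $C(v^k)$ preserves $D_v$ and its direction, so its
commutator with $v$ fixes a chamber and is trivial.  The subgroup
$\langle v\rangle\times\langle r,r'\rangle$ has finitely many orbits of
tiles in $D_v$, so it has finite index in $C(v)$.

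Finally, in all three cases $D_v$ is determined by any nontrivial power
of $v$, and determines $v$.
\end{proof}

\begin{lem}\label{graph}
The graph $X$ has the following properties.
\begin{enumerate}
\item It is connected.  Adjacent twists $v,w$ are near a common chamber
which contains a vertex of $D_v\cap D_w$ of type $2$.  In particular
there are finitely many orbits of edges.
\item It has no cycles of length $3$ or $4$.
\item In $C(v)/\langle v\rangle$ the neighbors of $v$ have infinite
order, and distinct neighbors have no nontrivial power in common.
\item If $g\neq1$ commutes with two twists which do not commute with each
other, then a nontrivial power of $g$ is a power of a common neighbor.
\end{enumerate}
\end{lem}

\begin{proof}
The generators and the twists $z_{st}$ span a connected subgraph which
meets its conjugate by each generator, and each shift is adjacent to a
reflection.  So $X$ is connected.

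There are four kinds of edge.  A neighbor of a central twist fixes its
vertex, and so is a reflection fixing an edge there.  Two commuting
reflections fix a common vertex of type $2$.  Its label is $2$, since
otherwise (D3) and exponent sums show that the reflections are equal.  A
shift commuting with a reflection has an axis in its tree.  Two commuting
shifts have no common axis, by Lemma~\ref{twists}, so their minimal sets
meet in a plane on which they act by independent translations.  This
proves (1).

Suppose that three twists commute.  If two are elliptic, they have a
unique common fixed point, which the third also fixes.  But the list
above shows that $G_{st}$ does not contain three commuting twists.  If
two are shifts, the third translates their common plane, which is then
coherent in three directions.  No wall through a special vertex can
separate two directions of coherence.  So we would have three pairwise
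adjacent rays among at least six, which is absurd.  Hence $X$ has no
triangles.  If two neighbors of $v$ had a common power modulo $v$, they
would commute by Lemma~\ref{twists}.  This gives (3).

For (4), call the two twists $v$ and $w$.  If $g$ is elliptic, it is a
power of a reflection or fixes a single vertex of type $2$.  The first
case is covered by Lemma~\ref{twists}.  In the second, $v$ and $w$ are
distinct reflections at that vertex, and by (D3) $g$ is a power of the
central twist.

Now let $g$ be hyperbolic.  Suppose that a shift $u$ has axes parallel to
those of $g$.  Then $C(g)$ preserves $D_u$ and its direction, so $g,v,w\in
C(u)$.  By (3), $g$ has finite order in the virtually free group
$C(u)/\langle u\rangle$, as required.

Suppose there is no such shift, and write the minimal set of $g$ as
$\R\times T$.  Each of $v,w$ is either a shift which is hyperbolic on $T$,
or a reflection whose nontrivial powers fix exactly one point of $T$.  If
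both are shifts, their axes in $T$ differ, as they do not commute.  If
both are reflections, their fixed points differ.  In every case $T$
contains an infinite tripod, so three $g$-invariant half-planes meet
along a line.  This line is a wall.  Two of the three half-planes form a
plane in which it is thick, because two of any three distinct integers
differ by at least $2$.  By Lemma~\ref{defect} and periodicity this plane
is coherent along the wall.  It defines a shift of the excluded kind, and
(4) is proved.

Finally, suppose that $v,u,w,u'$ is a $4$-cycle.  By (4), each nontrivial
element of $\langle u,u'\rangle$ shares a power with a neighbor of $v$.
These neighbors form finitely many conjugacy classes in $C(v)$.  But by
(3) the image of $\langle u,u'\rangle$ in the virtually free group
$C(v)/\langle v\rangle$ is not virtually cyclic, so it contains an
element of infinite order with no nontrivial power conjugate into any of
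finitely many given cyclic subgroups.  This contradiction completes (2).
\end{proof}

\section{The Isoperimetric Inequality}

A geodesic polygon in $D$ with $n$ sides bounds, after subdivision, a
reduced van Kampen diagram $M\to D$.  The diagram is CAT(0), and the
sides are geodesics in it.  Two sides meet in a connected set, so $M$
consists of discs and arcs whose number, and whose number of corners, is
bounded in terms of $n$.

A point of $M$ is \emph{singular} if it is an end of a side, or if $M$ is
not locally a plane, a half-plane or a line there.  Interior angles are
sums of angles from a finite set.  By the Gauss--Bonnet formula, the
number of interior singular points and their angles are therefore bounded
in terms of $n$.  If the sides are edge paths of $D$, the same holds on
the boundary.

\begin{lem}\label{hyperbolic}
The graph $X$ is hyperbolic.
\end{lem}

\begin{proof}
The \emph{shadow} of a subset of $D$ is the set of twists near some
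chamber which meets it.  The chambers containing a given point are all
near one twist.  So points, paths of bounded length, coherent convex sets
and the sets $D_v$ all have shadows of bounded diameter in $X$.

We claim that shadows of geodesic triangles are uniformly slim.  Let $x$
lie on a side $\alpha$, let $M$ be a reduced diagram for the triangle,
and let $\phi$ be the distance to $\alpha$ in $M$.  This function is
convex.  From $x$, or from any interior point, we can \emph{ascend} along
a geodesic on which $\phi$ grows at unit speed, until we reach another
side.

Starting at $x$, repeat the following move, stopping if another side is
reached.  Ascend for a distance $100R$.  Then keep ascending until we are
within $10R$ of $\partial M$ or of a singular point, or within $R$ of a
defect.  In the last case step onto the defect, and follow it in a
direction in which $\phi$ does not decrease, until we are within $10R$ of
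$\partial M$ or of a singular point.

The second part of the ascent has a neighborhood without defects, which
is coherent.  By Lemma~\ref{defect}, the part along the defect consists
of boundedly many bounded or coherent pieces.  So each move has a bounded
shadow.  Each move increases $\phi$ by at least $99R$, so no two moves
end near the same singular point and none ends near $\alpha$.  After
boundedly many moves we are near another side, which proves the claim.

Choose $p_v\in D_v$ for each twist $v$, and let $\mathcal L(v,w)$ be a
fixed connected neighborhood of the shadow of $[p_v,p_w]$.  These
subgraphs form uniformly slim triangles.  If $v$ and $w$ are adjacent,
the triangle with third vertex in $D_v\cap D_w$ shows that $\mathcal
L(v,w)$ has bounded diameter.  By \cite[Proposition 3.1]{Bo}, a graph
carrying connected subgraphs $\mathcal L(v,w)\ni v,w$ with these two
properties is hyperbolic.
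\end{proof}

A part of a diagram is \emph{tame} if one twist is near all of its
chambers.  A \emph{wall} of $M$ is a maximal geodesic made of mirror
edges with no singular point in its interior.

\begin{lem}\label{tame}
Suppose that each of the $n$ sides of a polygon is an edge path lying in
a standard tree or in a wall of a coherent plane.  Then $M$ can be cut
along boundedly many segments of walls into tame pieces.  All bounds may
depend on $n$.
\end{lem}

\begin{proof}
A flat part of $M$ bordering a side can be extended across it.  If the
side lies in the tree of $r$, attach the image of this part under $r^2$;
the side becomes a thick wall.  If the side lies in a coherent plane, one
of the two half-planes differs from $M$ along the first edge.  By (D2) it
differs from $M$ along every edge up to the next singular point, and we
attach it.

Fix $R_1$ much larger than $R$, and cut along every wall which passes
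within $R_1$ of a singular point.  Each piece either lies in a single
chamber, and so is tame, or is a flat convex polygon.  Call such a
polygon \emph{fat} if it contains a disc of radius $R_1$.

Let $\Omega$ be fat.  We show that at most one direction contains more
than a bounded number of its defects.  The walls which cross $\Omega$ in
a given direction stay away from the singular points.  They therefore
sweep out a flat trapezoid $Z\supset\Omega$ whose two ends lie on sides
of the polygon.  Suppose that many of them are defects.  Then neither end
of $Z$ lies in a standard tree: apart from a bounded portion, the end has
a flat $R$-neighborhood in $Z$, and we could extend across it and apply
Lemma~\ref{defect}.  So each end lies in a coherent plane, into which the
walls continue with the same weights.  Our defects must be parallel to
its direction of coherence, and so no defect of another direction reaches
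that end.  All remaining walls of other directions cross the whole of
$Z$.  Applying Lemma~\ref{defect} to a defect well inside $Z$, we see
that boundedly many of them are defects.

After boundedly many more cuts, then, all defects in a fat piece are
parallel, say horizontal.  In every other direction the weight is a
constant $\pm1$, measured from left to right.  If these constants agree,
the piece is coherent.  If not, $(*)$ determines the weight of each
horizontal wall which contains an interior special vertex, and shows that
it is thin.  This accounts for all but boundedly many horizontal walls.
After cutting along the exceptions, the fat pieces have no defects.  Thus
all fat pieces are now coherent, and hence tame.

The other pieces have bounded width.  A geodesic leaving one of them
sideways crosses each cut at most once, so it meets a fat piece or
$\partial M$ within a bounded distance.  After boundedly many further
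cuts we may therefore assume that each such piece is a single tile, or
lies between adjacent parallel walls and is separated by a flat band of
bounded width from one parallel edge of a fat piece or of $\partial M$.

Some twist $v$ is near the row of chambers along that edge, in the fat
piece or in the attached extension.  We carry this property across the
band.  Crossing a thin wall changes $|g^{-1}vg|$ by at most $2$.  On
crossing a thick wall parallel to the band, we replace $v$ by the
reflection fixing that wall.  Lastly, consider a transverse wall of
weight $k$.  It crosses the row, so $v$ is near both $g$ and $gs^k$ for
some $g$.  An element having infinitely many conjugates by powers of $s$
in a finite set commutes with a power of $s$.  Hence either $|k|$ is
bounded, or $v$ commutes with the reflection $gsg^{-1}$ fixing the wall.
In the latter case, crossing this wall at any point leaves $g^{-1}vg$
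unchanged.  So all pieces are tame.
\end{proof}

A closed path in $X$ is \emph{$K$-small} if it has length at most $K$ and
there is a $g$ with $|g^{-1}vg|\leq K$ for all its vertices $v$.  Such
paths form finitely many orbits.

\begin{lem}\label{linear}
There is a $K$ such that every closed path of length $n$ in $X$ bounds a
planar diagram with at most $Kn$ faces, all of them $K$-small.
\end{lem}

\begin{proof}
By Lemma~\ref{hyperbolic}, the path bounds a diagram with linearly many
faces of bounded length.  So it suffices to treat bounded $n$.  We use
the following observation.
\begin{itemize}
\item[$(\dagger)$] If $v$ and $w$ are both near $g$ and both near $g'$,
they are joined by a path of bounded length whose vertices are near both
$g$ and $g'$.
\end{itemize}
Indeed, there are finitely many such pairs $v,w$ up to conjugacy.  By
Lemma~\ref{graph}, each is joined by a path fixed by $C(v)\cap C(w)$:
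either $v$ and $w$ commute, or this group is trivial, or they have a
unique common neighbor.  The chambers near both $v$ and $w$ form finitely
many cosets of this group, and $(\dagger)$ follows.

Let the closed path have vertices $v_i$, and choose $p_i\in D_{v_i}\cap
D_{v_{i+1}}$ as in Lemma~\ref{graph}(1).  Join $p_{i-1}$ to $p_i$ in
$D_{v_i}$ by at most two sides of the kind allowed in Lemma~\ref{tame}.
Cut a reduced diagram into tame pieces.  The cuts and the boundary form a
planar graph $\Theta$ of bounded size.  Place in each piece a twist near
it, and place $v_i$ outside the sides chosen in $D_{v_i}$.

Let $v$ and $w$ be the twists on the two sides of an edge $e$ of
$\Theta$.  If $e$ lies in the tree of a reflection $r$, use $(\dagger)$ to
join $v$ to $r$ and $r$ to $w$, in each case near the first and last
chambers on the relevant side of $e$.  Otherwise $e$ is a thin wall
(after extending across it if it is on the boundary), and $(\dagger)$
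joins $v$ to $w$ directly.

These paths cut the given closed path into faces, one around each vertex
$x$ of $\Theta$.  The boundary of such a face consists of boundedly many
bounded paths, each near some chamber containing $x$.  Use $(\dagger)$ to
join their endpoints to a twist which is near all chambers containing
$x$.  This cuts the face into boundedly many small ones.
\end{proof}

\section{The Paths}

For each twist $v$, the group $C(v)/\langle v\rangle$ acts properly and
cocompactly on a locally finite tree $T_v$ with edges of length $1$.
Since this group has no rational second cohomology, there is a
homomorphism $C(v)\to\mathbb Q$ sending $v$ to $1$.  So $C(v)$ acts on
$Y_v=T_v\times\R$.  We make these choices equivariantly, so that $G$ acts
freely, properly and cocompactly on the disjoint union $Y$ of the $Y_v$.
Distances in $Y$ are measured in the word metric, through an equivariant
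map $Y\to G$ with relatively compact fibers.  The symbol $\approx$
indicates a bounded difference or distance.

Each neighbor $w$ of $v$ has an axis in $T_v$.  By Lemma~\ref{graph},
these axes form a locally finite family, and any two overlap in length
less than some integer $B$.  Over the axis of $w$ lies a plane
$F_{vw}\subset Y_v$, on which $v$ and $w$ act by independent translations.
Thus $v^aw^b$ acts on it for all real $a,b$.  The affine maps $F_{vw}\to
F_{wv}$ commuting with these translations form an affine plane, on which
the stabilizer of the edge acts through a group of order at most $2$.  We
may therefore choose such maps equivariantly and with rational
coefficients.  We call them \emph{jumps}.

\begin{defn}[Chains]
A \emph{label} is a twist or an edge of one of the trees.  A \emph{chain}
is a finite real combination of labels, with the $\ell^1$-norm; reversing
an edge changes its sign.  Let $\Lambda(v)$ consist of $v$, its neighbors
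and the edges of $T_v$.  For a set $U$ of twists, $c|_U$ denotes the part
of a chain $c$ supported on $\bigcup_{v\in U}\Lambda(v)$.

Given $x,y\in Y_v$, let $\gamma$ be the geodesic between their images in
$T_v$.  If $\gamma$ meets the axis of $w$ in a segment longer than $2B$,
we remove length $B$ from both ends of the segment and call the rest a
\emph{run} of $w$.  Distinct runs are at least $B$ apart.  Lift $\gamma$
to a path from $x$ which follows an orbit $t\mapsto w^tx'$ over each run
and has constant height elsewhere.  Suppose that the lift advances by
$w^{t_w}$ over the run of $w$, and ends at $v^{-k}y$.  Then
\[
c(x,y)=kv+h,\qquad
h=\sum_w t_ww+(\text{the part of $\gamma$ outside the runs}).
\]
We parametrize the lift so that its duration is $\|h\|$, with unit speed
in each label.
\end{defn}

Whether a point of $\gamma$ belongs to a run depends only on its
$B$-neighborhood in $\gamma$.  Since triangles in $T_v$ are tripods,
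\begin{equation}\label{cocycle}
c(y,x)=-c(x,y),\qquad c(x,y)+c(y,z)\approx c(x,z).
\end{equation}
Moreover, for $x\in F_{vw}$,
\begin{equation}\label{plane}
c(x,v^aw^bx)\approx av+bw .
\end{equation}

\begin{defn}[Routes]
A \emph{route} $p$ along a path $v_0,\dots,v_n$ in $X$ is a sequence of
\emph{legs} $(x_i,y_i)$ in $Y_{v_i}$ such that $y_i$ jumps to $x_{i+1}$.
We call these pairs of points \emph{junctions}.  Write
$c(x_i,y_i)=k_iv_i+h_i$, and let $c(p)$ be the sum of these chains.

The route is \emph{normal} if the path does not backtrack and each leg
projects to the \emph{bridge} in $T_{v_i}$.  This is the shortest segment
from the axis of $v_{i-1}$ to the axis of $v_{i+1}$, or the midpoint of
their intersection if they meet.  For the first and last legs, the
endpoints of the route replace the missing axes.
\end{defn}

A point of $F_{vw}$ is determined by its images in $T_v$ and $T_w$.  So a
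path without backtracking and two endpoints determine a unique normal
route.  Away from the ends, $h_i$ depends only on $v_{i-1},v_i,v_{i+1}$,
and $k_i$ only on $v_{i-2},\dots,v_{i+2}$.  Since $v_{i\pm1}$ have no run
in leg $i$, Lemma~\ref{graph}(2) shows that two legs of a normal route
can share a label only if their indices differ by at least $3$.  Along a
geodesic of $X$ no label is shared.

\begin{lem}\label{closed}
There is a constant $C$ such that every closed route with $n$ jumps
satisfies $\|c(p)\|\leq C(n+1)$.  If the underlying path consists of
boundedly many uniform quasi-geodesics and $U$ has bounded diameter, then
$c(p)|_U\approx0$.
\end{lem}

\begin{proof}
By \eqref{cocycle} and \eqref{plane}, moving one junction changes $c(p)$
by a bounded amount.  Hence closed routes along small paths have bounded
chains.  Take a diagram from Lemma~\ref{linear} and choose a junction for
each of its edges.  Applying \eqref{cocycle} around each vertex shows
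that $c(p)$ is the sum of the chains of the faces, with a bounded error
for each edge.  This proves the first statement.

For the second, use slim triangles to cut the polygon into faces of
bounded length, of which boundedly many come near $U$.  Fill each by
Lemma~\ref{linear} and repeat the argument.  Only vertices within
distance $2$ of $U$ contribute to $c(p)|_U$.
\end{proof}

For a large integer $N$, define the \emph{cost} of a route to be
\[
4Nn+\sum_{i=0}^n\bigl(\|h_i\|+\max(|k_i|-3N,0)\bigr).
\]
Thus each jump costs $4N$, and each vertex earns a discount of up to
$3N$.  The discount is small enough to keep cheap routes quasi-geodesic.
It is large enough to stop them from separating two long commuting twists
by taking the short way around a pentagon.

If $j$ junctions are out of normal position, the route can be made normal
at an extra cost of at most $Cj$, with $C$ independent of $N$.  To see
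this, first replace each backtrack $v,w,v$ by a single leg.  This saves
$8N$ in jumps, loses at most $6N+C$, and disturbs two junctions, so for
large $N$ it pays for itself.  Then move the junctions to normal position.
By \eqref{cocycle} and \eqref{plane}, up to a bounded error for each
junction moved, this transfers the coefficient of $v_i$ in $h_{i\pm1}$ to
$k_i$.  Such a transfer does not increase the cost.

\begin{defn}[Taut routes]
In a normal route, a \emph{mark at $i$} is either $v_i$ or a twist whose
coefficient in $h_i$ has absolute value at least $3N$.  Its
\emph{exponent} $k(u)$ is its coefficient in leg $i$.  The route is
\emph{taut} if the following hold whenever $0<j-i\leq L$.
\begin{itemize}
\item[(T1)] $j-i\leq 9\,d_X(v_i,v_j)$.
\item[(T2)] If a mark $u$ at $i$ commutes with a mark $u'$ at $j$, then
$u=v_i$, $u'=v_j$ and $j=i+1$.
\end{itemize}
Since $X$ is hyperbolic, we can choose $L$ so that (T1) makes the path a
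uniform quasi-geodesic with $d_X(v_i,v_j)>3$ for $j-i>L$.  Then (T2)
holds for all $i<j$.
\end{defn}

\begin{lem}\label{cheapest}
If $N$ is large, a normal route of least cost between its endpoints is
taut.
\end{lem}

\begin{proof}
In this proof $C$ denotes constants independent of $N$.  Suppose that (T2)
fails.  Choose a failure with $n=j-i$ least, and then with as many as
possible of the equalities $u=v_i$, $u'=v_j$.  Let $\pi$ be the path
$v_i,u,u',v_j$ with consecutive repetitions removed, and let $e\leq2$ be
its number of interior vertices.  By our choice, $\pi$ and
$v_i,\dots,v_j$ form an embedded cycle, so $n\geq4-e$.  For $i<l<j$, the
twist $v_l$ commutes with neither $u$ nor $u'$, except for $v_{i+1}$ when
$u=v_i$ and $v_{j-1}$ when $u'=v_j$.  There are at most $2-e$ exceptions.

Replace legs $i,\dots,j$ by the normal route from $x_i$ to $y_j$ along
$\pi$, and normalize the result.  Put $\Lambda=\Lambda(u)\cup\Lambda(u')$.
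Labels outside $\Lambda$ occur only in a new first leg with $u\neq v_i$
or a new last leg with $u'\neq v_j$.  These follow parts of the old
bridges, so such labels cost at most $C$ more than before.

No label of $\Lambda$ occurs in two new legs, since $X$ has no triangles
or squares.  By Lemma~\ref{closed}, the old and new total chains differ by
at most $Cn$.  Each of the $e$ new vertices previously cost at least $3N$
and now earns the discount.  Discounts on $\Lambda$ are lost only for the
exceptions above.  So the change in cost is at most
\[
4N(e+1-n)-3Ne+3N(2-e)+Cn=N(10-2e-4n)+Cn .
\]
As $3n\geq12-3e\geq10-2e$, this is at most $(C-N)n<0$, a contradiction.

For (T1), let $n=j-i$ and $n'=d_X(v_i,v_j)$, which is positive by (T2).
If legs $i,\dots,j$ have total chain $c$, they cost at least
$4Nn+\|c\|-3N(n+1)$.  The normal route along a geodesic costs at most
$4Nn'+\|c\|+C(n+1)$, including normalization.  For $N\geq5C$ we get
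$n\leq5n'+4\leq9n'$.
\end{proof}

We now fix $N$.  In a taut route there is \emph{little cancellation}: if
$U$ has bounded diameter, then $\sum_i\|c(x_i,y_i)|_U\|\approx\|c(p)|_U\|$.
Indeed, boundedly many legs contribute, any two share at most two labels,
and by (T2) a twist is a mark of at most one leg.  For the same reason, a
twist with a sufficiently large coefficient in $c(p)$ is a mark.

\begin{defn}[Tracks]
The \emph{track} of a normal route is the following path in $Y$, with
jumps.  In $Y_{v_i}$ it follows the lifted bridge while also applying
$v_i^{\pm t}$ at unit speed, until a total of $v_i^{k_i}$ has been applied.
If some of this twisting remains at the end of the bridge, the track
completes it inside $F_{v_iv_{i+1}}$.  At the same time it makes a start
on $v_{i+1}^{k_{i+1}}$, also at unit speed and stopping if that twist is
completed.  Once both the bridge and $v_i^{k_i}$ are complete, it jumps.
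\end{defn}

\begin{lem}\label{close}
If two taut routes have initial points at bounded distance and terminal
points at bounded distance, then their tracks can be traversed
monotonically while remaining at bounded distance.
\end{lem}

\begin{proof}
Call the routes $p$ and $p'$, and use primes for the data of $p'$.  We
first describe the track from the point of view of a mark $u$.  Define a
\emph{predecessor} $\hat u$ and a path $\eta_u\colon[0,W_u]\to Y_u$ as
follows.  If $u=v_i$, then $\hat u=v_{i-1}$.  The path $\eta_u$ starts at
$v_{i-1}^{-k_{i-1}}x_i$, applies $v_{i-1}^{k_{i-1}}$, follows the lifted
bridge, and applies $v_{i+1}^{k_{i+1}}$, all at unit speed.  (At the ends
of the route the missing terms are omitted.)  If $u$ has a run in leg
$i$, then $\hat u=v_i$.  The path $\eta_u$ starts where the lifted run
starts, regarded as a point of $Y_u$, and applies $v_i^{k_i}$.

Put $[\xi,t]=u^{\pm t}\eta_u(\xi)$, with the sign of $k(u)$.  Let $s_u$ be
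the amount of twisting by $\hat u$ completed when twisting by $u$ begins,
with $s_{v_0}=0$.  While twisting by $u$ the track is at
\begin{equation}\label{position}
[\min(s_u+t,W_u),\,t],\qquad 0\leq t\leq|k(u)| .
\end{equation}
If $u=v_i$, then over the bridge it is at $[\xi,\min(\xi-s_u,|k(u)|)]$.
If $\rho_u$ is the parameter at which $\eta_{\hat u}$ begins to apply $u$,
then
\begin{equation}\label{carry}
s_u=\min\bigl(|k(\hat u)|,\ \rho_u-s_{\hat u}\bigr).
\end{equation}

Suppose that $u$ is a mark of both routes.  Follow $p$ from its start to
$\eta_u(0)$, omitting the twist by $\hat u$.  By (T2), the chain of this
route is bounded on $\Lambda(u)$.  The same holds for $p'$, so
Lemma~\ref{closed} gives $c(\eta_u(0),\eta'_u(0))\approx0$.  The same
argument from the terminal points applies to $[W_u,|k(u)|]$.  By
\eqref{cocycle} and \eqref{plane}, it follows that $k(u)\approx k'(u)$,
$W_u\approx W'_u$ and $\eta_u(\xi)\approx\eta'_u(\xi)$.

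Next we show that $s_u\approx s'_u$.  Assume first that $u$ does not have
the same predecessor in both routes.  If $w=\hat u$ is not a mark of $p'$,
then $k(w)$ is bounded, and hence so is $s_u$.  If it is, then by (T2) $u$
is the predecessor of $w$ in $p'$.  So $\eta'_w$ starts over the axis of
$u$, whence $\rho_u\approx0$ and $s_u\approx0$.  By symmetry $s'_u\approx0$.

In general, let $u=u_0,u_1,\dots,u_q$ be the longest sequence in which
$u_{l+1}$ is the predecessor of $u_l$ in both routes.  We have just seen
that $s_{u_q}\approx s'_{u_q}$.  Each application of \eqref{carry} adds at
most a bounded amount to $|s-s'|$.  But $u_q,\dots,u_1$ is a common subpath
of the two paths in $X$, and the routes are normal.  So for $2\leq l\leq
q-4$ the numbers $k(u_{l+1})$ and $\rho_{u_l}$ are \emph{equal} in the two
routes, and these applications add nothing.  Hence $s_u\approx s'_u$.

Call a point on the track of $p$ \emph{matched} if a common mark is being
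applied there, or if it lies over a tree edge which occurs in both $c(p)$
and $c(p')$.  By \eqref{position} and the formula following it, matched
points are at bounded distance from the track of $p'$.  An arc in one leg
with no matched points has bounded length.  Indeed, by
Lemma~\ref{closed} it has bounded length outside the runs, hence
boundedly many runs, and twists other than common marks have bounded
exponents.

Now let $z$ be any point on the track of $p$.  Choose $z'$ on the other
track so that the corresponding vertices of $X$ are joined by a geodesic
$U$ of bounded length.  If a leg of $p$ near $U$ contains a matched point,
then $z$ is at bounded distance from a matched point and we are done.
Otherwise all legs of $p$ near $U$ have bounded chains.  By
Lemma~\ref{closed} and little cancellation, all legs of $p'$ have bounded
restrictions to $U$.  Hence so do the chains of the initial routes to $z$
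and $z'$.  By Lemma~\ref{closed} again, the normal route from $z$ to $z'$
along $U$ has a bounded chain, so $z\approx z'$.

Thus the tracks are at bounded Hausdorff distance.  Two points of one taut
track at bounded distance are separated by boundedly many legs, and so, by
Lemma~\ref{closed} and little cancellation, by an arc of bounded length.
The correspondence between nearby points of the two tracks is therefore
coarsely continuous and coarsely injective.  Such a correspondence between
intervals, matching the endpoints, is within bounded distance of a
monotone one.
\end{proof}

Fix $o\in Y$ over a vertex of a tree and at rational height, and consider
routes from $o$ to points of $Go$.  The junctions of normal routes lie over
vertices or midpoints of edges, in both trees.  So they form finitely many
orbits, and all exponents and durations are multiples of one rational
number.  Cut each track into jumps and steps of this duration, and record
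which twists are applied during each step.  There are finitely many orbits
of such steps.  Since $G$ acts freely, a track from $o$ is determined by a
word in these orbits.

\begin{lem}\label{regular}
The words of the taut tracks from $o$ to points of $Go$ form a regular
language.
\end{lem}

\begin{proof}
The words of normal tracks form a regular language.  Being a geodesic in a
tree, being a bridge and belonging to a run are local conditions.  Beyond
these we need only remember the signs of the current twists and whether
they have stopped.

A large exponent $k(w)$ can be changed by $1$.  We lengthen or shorten the
run or twist by one period and translate the rest of the route by
$w^{\pm1}$; the route remains normal.  We claim that there is an $M_0$
such that, for $|k(w)|\geq M_0$, this preserves failure of tautness.

A failure involves two marks $u,u'$, which for (T1) are $v_i,v_j$.  It is
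witnessed by a geodesic $\pi$ from $u$ to $u'$ of bounded length.  Call the
part of the route strictly between these marks its \emph{span}, and choose
a failure of minimal span.  Then no twist is marked twice in the span, and
no leg of the span has its vertex on $\pi$, since either would give a
failure of smaller span.  Close up the span along $\pi$ and apply
Lemma~\ref{closed}.  We find that the bridges in the span have bounded
length outside their runs, and so contain boundedly many runs.  We also
find that each mark $w$ in the span with large exponent commutes with a
vertex of $\pi$.  When $k(w)$ is changed, we apply $w^{\pm1}$ to the part
of $\pi$ beyond that vertex, and obtain a witness of the same length.
Changing any other exponent leaves the witness intact up to translation.
This proves the claim.

A route is therefore taut if and only if the route obtained by reducing
all exponents to size at most $M_0+1$ is taut.  In the reduced route a
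minimal failure has a span of bounded size, so tautness is decided by a
finite list of forbidden patterns.  A finite automaton can follow the
reduced route while reading the track.  It counts each exponent up to
$M_0+1$ and thereafter modulo $1$, and at most two counts are in progress
at once.
\end{proof}

\section{The Main Result}\label{sec:main}

Recall that a group is biautomatic if it has a regular language of
representatives, finitely many for each element, such that paths labeled
by these words fellow travel synchronously whenever they start at most $1$
apart and end at most $1$ apart \cite{ECHLPT}.  It remains to synchronize
the taut tracks, and the cost will serve as the clock.

\begin{thm}\label{main}
Every two-dimensional Artin group whose defining graph has no commuting
square is biautomatic.  Moreover, every Artin group with three generators
is biautomatic.
\end{thm}

\begin{proof}
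Infinite cyclic groups and free products of biautomatic groups are
biautomatic.  So for the first statement we may assume that $\Gamma$ is
connected and has an edge.

Let $\delta(x,y)$ be the least cost of a normal route from $x$ to $y$.  It
is attained, since the families of axes are locally finite.  By
normalization, $\delta$ satisfies the triangle inequality up to a bounded
error, and it is bounded on pairs at bounded distance.  It is also
$G$-invariant.

Along a track from $o$, let $\kappa(z)$ be the cost accumulated on reaching
$z$, where the first $3N$ units of twisting by each $v_i$ are free.  A
finite automaton can compute its increments, and it increases by at least
$1$ in a bounded number of steps.  The part of a track between $z$ and a
later point $z'$ gives a route with boundedly many junctions out of normal
position.  Hence
\begin{equation}\label{clock}
\kappa(z')-\kappa(z)\geq\delta(z,z')-C
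\end{equation}
for a constant $C$.  For a route of least cost, applying \eqref{clock}
before and after $z$ gives $\kappa(z)\approx\delta(o,z)$.

Let $K$ be the bound in Lemma~\ref{close} for tracks with equal endpoints,
and let $E$ be large.  Call a taut track $p$ \emph{wasteful} if initial
arcs of $p$ and of some taut track $p'$ from $o$ can be traversed
monotonically, within distance $K$, so that $\kappa-\kappa'$ stays at least
$-E$ until it exceeds $E$.  A nondeterministic finite automaton can guess
$p'$ and record the relative position and this difference.  So by
Lemma~\ref{regular} the taut tracks which are not wasteful form a regular
language.

By \eqref{clock}, a track of least cost is not wasteful.  By
Lemma~\ref{cheapest}, every point of $Go$ is therefore reached by a taut
track which is not wasteful.  Conversely, compare any such track with one
of least cost having the same endpoints.  By \eqref{clock} we have
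$\kappa-\kappa'\geq-E$ throughout, and hence also $\kappa-\kappa'\leq E$.
Thus $\kappa(z)\approx\delta(o,z)$ on every track in the language.

For such a track and an integer $t\geq0$, let $g_t\in G$ be the image of
the first endpoint of a step at which $\kappa\geq t$.  End the sequence with
the image of the terminal point.  The elements $g_t^{-1}g_{t+1}$ lie in a
finite set.  The words they spell are produced from the tracks by a
finite-state transducer, so they form a regular language.  Each $g\in G$ is
represented, and only by words of length $\approx\delta(o,go)$.

Finally, take translates of two of these tracks, starting at nearby points
$x,x'$ and ending at nearby points.  By Lemma~\ref{close}, each point $z$
of the first is at bounded distance from a point $z'$ of the second, and
\[
\kappa(z)\approx\delta(x,z)\approx\delta(x',z')\approx\kappa'(z').
\]
So the two words fellow travel synchronously, and $G$ is biautomatic.

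A graph with three vertices has no square.  If its Artin group is not
two-dimensional, then it is of finite type, and it is biautomatic by
Charney's theorem \cite{Ch}.
\end{proof}

A commuting square in a two-dimensional graph has no diagonal, so it gives
a subgroup $\mathbb Z^2$ of the Coxeter group.  Theorem~\ref{main} therefore
covers all two-dimensional Artin groups whose Coxeter groups are
hyperbolic.  The groups of large type were already covered by \cite{BM} and
\cite{HO}.  We know of no earlier proof for triangles such as $(2,3,7)$ and
$(2,5,5)$.

\section{Generalizations}

The last two sections used the Deligne complex only through the properties
of $X$.  They prove the following criterion.

\begin{thm}\label{criterion}
Let $G$ be finitely generated and torsion-free, and let $X$ be the
commutation graph of a set of nontrivial elements closed under conjugation.
Suppose that:
\begin{enumerate}
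\item $X$ is connected, has a finite, nonzero number of orbits of edges, and
has no cycles of length $3$ or $4$;
\item for each vertex $v$, the group $C(v)/\langle v\rangle$ is finitely
generated and virtually free, and in it the neighbors of $v$ generate
infinite cyclic subgroups which pairwise intersect trivially;
\item $X$ satisfies a linear isoperimetric inequality with respect to
finitely many orbits of closed paths.
\end{enumerate}
Then $G$ is biautomatic.
\end{thm}

\begin{proof}
The third condition implies that $X$ is hyperbolic.  The three conditions
can then replace Lemmas~\ref{twists}, \ref{graph}, \ref{hyperbolic} and
\ref{linear} in the proofs of Lemmas~\ref{closed}--\ref{regular} and
Theorem~\ref{main}.
\end{proof}

\begin{rem}
Several ideas used here come from earlier work.  The graph $X$ without
shifts goes back to Crisp \cite{Cr}.  In hyperbolic type it was studied,
directly or as a coned-off Deligne complex, by Martin and Przytycki
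\cite{MP} and by Hagen, Martin and Sisto \cite{HMS}.  Flats and their
orientations were analyzed in \cite{HOflats} and \cite{MPab}, and
transverse trees in \cite{Va}.  The hypotheses of Theorem~\ref{criterion}
resemble those for short hierarchically hyperbolic groups \cite{MS}, and
routes are modeled on the hierarchies of Masur and Minsky \cite{MM}.
Performing commuting twists simultaneously follows the normal cube paths of
Niblo and Reeves \cite{NR}.  Neumann and Reeves \cite{NeR} selected normal
forms in central extensions by optimizing a cost.
\end{rem}

\begin{rem}
We have not been able to remove the hypothesis on squares.  A commuting
square generates a product of two free groups of rank $2$.  It produces
$4$-cycles in $X$, so that Lemma~\ref{cheapest} no longer applies, and flats
which lie near no single twist.  We also make no claim that the groups in
Theorem~\ref{main} are CAT(0).  An Artin group which is not CAT(0) has
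recently been announced \cite{OA}.
\end{rem}

Some graphs with commuting squares are covered by other methods.  The
triangle-free Artin groups are biautomatic (see \cite{BM}), and so, more
generally, are those of type FC (J.~Huang and D.~Osajda \cite{HOHelly}).
Further examples of higher dimension are due to T.~Haettel and J.~Huang
\cite{HH}.  These results and Theorem~\ref{main} still leave unproved the
following special case of the conjecture, stated in \cite{BM}, that every
Artin group is biautomatic.

\begin{conj}
Every two-dimensional Artin group is biautomatic.
\end{conj}

\end{document}
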